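\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\detp}{\operatorname{det}_{+}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title{Truncated Determinants:\\ Bipartite Ramanujan Graphs Without Interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Marcus, Spielman and Srivastava
that every graph has a signing whose eigenvalues are at most the spectral
radius of its universal cover. This theorem yields infinite families of
regular and biregular bipartite Ramanujan graphs of all degrees.

The proof rests on a single inequality for the expected determinant of a
randomly signed matrix, in which matrices that are not positive definite
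count as zero. The only facts it uses about determinants are the Schur
complement formula and Cramer's rule.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ramanujan graphs are the best possible spectral expanders. Marcus, Spielman
and Srivastava~\cite{MSS} proved that bipartite ones exist in every degree,
by showing that the edges of any graph can be signed so that no eigenvalue
exceeds the spectral radius of the universal cover. Their proof combines
interlacing families, real stable polynomials, and the theory of the matching
polynomial. In this paper we prove the same theorem with none of these tools.

We want a signed adjacency matrix $A_s$ for which $xI-A_s$ is positive
definite. Knowing that the expectation of $\det(xI-A_s)$ is positive does not
by itself provide one, since a matrix with two negative eigenvalues can have
positive determinant. So we truncate: we count the determinant as zero unless
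the matrix is positive definite. The truncated expectation is positive
exactly when a good signing exists. We cannot compute it, but averaging over
the signs at one vertex shows that it obeys a simple inequality. If there is
no good signing, then this inequality says that the truncated expectations of
induced subgraphs form a test vector on the universal cover with Rayleigh
quotient at least $x$. Thus a good signing exists whenever $x$ exceeds the
spectral radius of the cover.

The complete argument consists of Lemma~\ref{lem:main} and
Theorem~\ref{thm:main}. The determinant weight comes from recent work of
Jadbabaie, Saberi and Sra~\cite{JSS} and of Beiruty~\cite{Beiruty}, which we
compare with ours in Section~\ref{sec:related}.

\section{Technical Introduction and Preliminaries}

\subsection{Ramanujan Graphs}

Graphs are finite and simple, except for universal covers. Let $G=(V,E)$ be a
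connected graph with adjacency matrix $A$. Its \emph{trivial} eigenvalues are
$\lmax(A)$ and, if $G$ is bipartite, $-\lmax(A)$. Both are simple. A
$d$-regular graph is \emph{Ramanujan} if its other eigenvalues have absolute
value at most $2\sqrt{d-1}$. By the Alon--Boppana bound~\cite{Nilli}, no
smaller constant is possible for an infinite family. Lubotzky, Phillips and
Sarnak~\cite{LPS} and Margulis~\cite{Margulis} constructed infinite families
when $d-1$ is prime, and Morgenstern~\cite{Morgenstern} did so when it is a
prime power.

\subsection{2-Lifts}

A \emph{signing} of $G$ is a function $s:E\to\{\pm1\}$. The symmetric matrix
$A_s$ has entry $s(uv)$ at each edge $uv$ and is zero elsewhere. The
\emph{2-lift} defined by $s$ has vertex set $V\times\{\pm1\}$, and joins
$(u,i)$ to $(v,s(uv)\,i)$ for each edge $uv$ and each $i$. Bilu and Linial
proposed building Ramanujan graphs by repeated 2-lifts, on the basis of the
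following observation.

\begin{lemma}[Lemma 3.1 in \cite{BL}]\label{lem:lift}
The spectrum of the 2-lift defined by $s$ is the multiset union of the
spectra of $A$ and $A_s$.
\end{lemma}

\begin{proof}
The adjacency matrix of the lift acts as $A$ on the functions
$(u,i)\mapsto g(u)$, and as $A_s$ on the complementary space of functions
$(u,i)\mapsto i\,g(u)$.
\end{proof}

\subsection{Universal Covers and Irregular Graphs}

Fix a vertex $v$ of $G$. A walk $(v_0,\dots,v_\ell)$ is
\emph{non-backtracking} if $v_{i+1}\ne v_{i-1}$ for $0<i<\ell$. The
\emph{universal cover} of $G$ is the tree $T$ of non-backtracking walks that
start at $v$. Its root is $(v)$, and the parent of any other walk is obtained
by deleting its last step. As an unrooted tree, $T$ does not depend on $v$,
and it is infinite if $G$ has a cycle. Its \emph{spectral radius} is
\[
  \rho(T)=\sup_{0\ne f\in\ell^2(T)}\frac{\|A_Tf\|_2}{\|f\|_2},
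\]
where $A_T$ is the adjacency operator. A connected graph, regular or not, is
called Ramanujan if its non-trivial eigenvalues have absolute value at most
$\rho(T)$ (see \cite[Section 6]{HLW}).

A bipartite graph is \emph{$(c,d)$-biregular} if its two sides have degrees
$c$ and $d$. To pass from signings to Ramanujan graphs we use two standard
estimates, whose proofs we recall in Appendix~\ref{sec:radius}.

\begin{lemma}\label{lem:radius}
Let $G$ be a connected graph with universal cover $T$.
\begin{enumerate}
\item[(a)] $\rho(T)\le\lmax(A)$.
\item[(b)] If $c,d\ge2$ and $G$ is $(c,d)$-biregular, then
$\rho(T)\le\sqrt{c-1}+\sqrt{d-1}$. If $d\ge 2$ and $G$ is $d$-regular, then
$\rho(T)\le2\sqrt{d-1}$.
\end{enumerate}
\end{lemma}

The bounds in (b) are in fact equalities~\cite{GodsilMohar}, so the two
definitions of a regular Ramanujan graph agree.

\subsection{Related Work}\label{sec:related}

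The proof in~\cite{MSS} starts from the identity of Godsil and
Gutman~\cite{GodsilGutman} between $\E\det(xI-A_s)$ and the matching
polynomial. The roots of that polynomial are bounded by theorems of Heilmann
and Lieb~\cite{HL} and Godsil~\cite{Godsil}, and an interlacing family, built
using real stability, transfers the bound to a single signing. Hall, Puder
and Sawin~\cite{HPS} extended the method to lifts of every order.

Proofs without interlacing have recently been found for the bound
$2\sqrt{d-1}$ on bipartite graphs of maximum degree $d$. Jadbabaie, Saberi
and Sra~\cite{JSS} gave a randomized algorithm that inserts vertices and
recursively deletes and restores their neighbors, guided by determinants of
positive definite partial signings. Xu~\cite{XuAlg} made it deterministic.
Beiruty~\cite{Beiruty} turned their weight into an extremal argument, which
is the simplest earlier proof that we know and the closest to ours. He
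multiplies the weight by $t^{|K|}$, where $K$ is the set of signed vertices
and $t$ is a parameter, and maximizes over partial signings whose complement
is non-empty and connected, breaking ties by size. He then shows that the
maximizer misses just one vertex, and finally that this vertex can be added.

We take from these papers the determinant weight and the local calculation:
a Schur complement to insert a vertex, an average over its signs, and a
cofactor to delete a neighbor. What we add is that, once the weight is
averaged over \emph{all} signings, this calculation becomes a linear
inequality that can be read directly on the universal cover. No algorithm,
parameter or extremal signing is then needed, and the last vertex is not a
special case. The result is also the full theorem of~\cite{MSS}. The signing
bounds just cited are stated in terms of the maximum degree, which does not
give $(c,d)$-biregular Ramanujan graphs when $c\ne d$.

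Two older ideas shape the argument, although we do not invoke them as
theorems. Our inequality is a one-sided form of the vertex recurrence for the
matching polynomial~\cite{HL}, and our test vector is modeled on Godsil's
use of that recurrence on the tree of paths~\cite{Godsil}.

\section{Truncated Determinants}\label{sec:truncated}

For a real symmetric matrix $M$, let
\[
  \detp M=
  \begin{cases}
    \det M & \text{if $M$ is positive definite,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
The empty matrix is positive definite and has determinant $1$.

\begin{definition}
Fix a real number $x$, and let $s$ be a uniformly random signing of $G$. For
$U\subseteq V$, let $M_U$ be the principal submatrix of $xI-A_s$ indexed by
$U$, and set
\[
  Z(U)=\E\,\detp M_U .
\]
\end{definition}

Thus $Z\ge0$ and $Z(\emptyset)=1$, and $Z(V)>0$ if and only if some signing
has $\lmax(A_s)<x$. We write $U-v$ for $U\setminus\{v\}$, and $u\sim v$ if
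$u$ and $v$ are adjacent.

\begin{lemma}\label{lem:main}
For every $U\subseteq V$ and $v\in U$,
\begin{equation}\label{eq:main}
  x\,Z(U-v)\;\le\;Z(U)+\sum_{u\in U,\ u\sim v}Z(U-v-u).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=U-v$. Fix the signs of the edges not incident to $v$, which determines
$M_W$, and let $\E_v$ denote the average over the remaining signs. It
suffices to prove
\begin{equation}\label{eq:conditional}
  x\,\detp M_W\;\le\;\E_v\detp M_U+\sum_{u\in W,\ u\sim v}\detp M_{W-u}.
\end{equation}
If $M_W$ is not positive definite, the left side is zero and we are done.
Otherwise, write
\[
  M_U=\begin{pmatrix}M_W&b\\ b^{T}&x\end{pmatrix},
\]
where $b_u=-s(uv)$ if $u\sim v$, and $b_u=0$ otherwise. Since $M_W$ is
positive definite, $M_U$ is positive definite if and only if its determinant
is positive. So, by the Schur complement formula,
\[
  \detp M_U\;\ge\;\det M_U=(\det M_W)\,\bigl(x-b^{T}M_W^{-1}b\bigr).
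\]
The signs at $v$ are independent with mean zero, so the off-diagonal terms of
$b^TM_W^{-1}b$ average to zero. By Cramer's rule,
$(\det M_W)(M_W^{-1})_{uu}=\det M_{W-u}$. Hence
\[
  \E_v\detp M_U\;\ge\;x\det M_W-\sum_{u\in W,\ u\sim v}\det M_{W-u}.
\]
The matrices on the right are all positive definite, so this
is~\eqref{eq:conditional}.
\end{proof}

\section{The main result}\label{sec:main}

The next theorem is Theorem~5.3 of~\cite{MSS}. A disconnected graph is
handled by signing each component separately.

\begin{theorem}\label{thm:main}
Every connected graph $G$ with universal cover $T$ has a signing $s$ with
$\lmax(A_s)\le\rho(T)$. If $G$ has a cycle, the inequality can be made
strict.
\end{theorem}

\begin{proof}
Take $x=\min_s\lmax(A_s)$, which is non-negative as $A_s$ has trace zero.
Then $Z(V)=0$, while $Z(\emptyset)=1$. So there are $U\subseteq V$ and
$v\in U$ with
\[
  Z(U)=0\qquad\text{and}\qquad Z(U-v)>0 .
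\]
Root $T$ at $v$. Call a walk $p=(v_0,\dots,v_\ell)$ in $T$ a \emph{$U$-path}
if its vertices are distinct and lie in $U$, and define
\[
  f(p)=
  \begin{cases}
    Z(U\setminus\{v_0,\dots,v_\ell\}) & \text{if $p$ is a $U$-path,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
This vector is non-negative, finitely supported, and positive at the root. We
claim that
\begin{equation}\label{eq:test}
  x\,f(p)\le(A_Tf)(p)\qquad\text{for every vertex $p$ of $T$.}
\end{equation}
This is clear if $p$ is not a $U$-path. If it is, apply Lemma~\ref{lem:main}
to the set $U\setminus\{v_0,\dots,v_{\ell-1}\}$ and its vertex $v_\ell$. The
left side of~\eqref{eq:main} is $xf(p)$. The first term on the right is the
value of $f$ at the parent of $p$, or $Z(U)=0$ if $p$ is the root. The
remaining terms are the values of $f$ at those children of $p$ that are
$U$-paths. This proves~\eqref{eq:test}. It follows that
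$x\|f\|_2\le\|A_Tf\|_2$, and so $x\le\rho(T)$.

If $G$ has a cycle, then $T$ is infinite, so some vertex outside the support
of $f$ has a neighbor inside it. At that vertex~\eqref{eq:test} is strict,
and so $x<\rho(T)$.
\end{proof}

A reader who wants only the bound for maximum degree at most $d$, with
$d\ge3$, can replace the tree by the induction of Heilmann and Lieb. Let
$t=\sqrt{d-1}$ and $x=2t$. We claim that $Z(U)\ge(2t-k/t)\,Z(U-v)$ if $v\in U$
has $k$ neighbors in $U$. Each such neighbor $u$ has at most $t^2$ neighbors
in $U-v$, so $Z(U-v)\ge t\,Z(U-v-u)$ by induction on $|U|$,
and~\eqref{eq:main} gives the claim. Since $2t-d/t>0$, we get $Z(V)>0$.

The families of Ramanujan graphs now follow by lifting, as in~\cite{BL,MSS}.

\begin{theorem}\label{thm:tower}
Let $G$ be a connected bipartite Ramanujan graph that has a cycle. Then there
is an infinite sequence of connected bipartite Ramanujan graphs, starting
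with $G$, in which each graph is a 2-lift of the one before. They all have
the same universal cover.
\end{theorem}

\begin{proof}
Choose $s$ with $\lmax(A_s)<\rho(T)$, and let $H$ be the corresponding lift.
Negating the coordinates on one side of $G$ conjugates $A_s$ to $-A_s$, so
every eigenvalue of $A_s$ has absolute value less than $\rho(T)$. By
Lemmas~\ref{lem:lift} and~\ref{lem:radius}(a), $\lmax(A)$ is a simple
eigenvalue of $H$, and all eigenvalues of $H$ other than $\pm\lmax(A)$ have
absolute value at most $\rho(T)$.

If $H$ were disconnected, it would consist of two copies of $G$, and
$\lmax(A)$ would be a double eigenvalue. So $H$ is connected. Its universal
cover is $T$, because non-backtracking walks in $G$ lift uniquely once their
starting point is chosen. Thus $H$ is Ramanujan. It is bipartite, and it has
a cycle because, like $G$, it has at least as many edges as vertices. We may
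therefore repeat the construction with $H$.
\end{proof}

\begin{theorem}[Theorems 5.5 and 5.6 in \cite{MSS}]\label{thm:families}
For all $c,d\ge3$ there are infinitely many connected $(c,d)$-biregular
bipartite graphs whose non-trivial eigenvalues have absolute value at most
$\sqrt{c-1}+\sqrt{d-1}$. In particular, there are infinitely many $d$-regular
bipartite Ramanujan graphs for each $d\ge3$.
\end{theorem}

\begin{proof}
The complete bipartite graph $K_{c,d}$ has a cycle, and it is Ramanujan
because its adjacency matrix has rank two. Lifts preserve degrees, so
Theorem~\ref{thm:tower} and Lemma~\ref{lem:radius}(b) give the result.
\end{proof}

\section{The Matching Polynomial}\label{sec:matching}

The argument of~\cite{MSS} proves slightly more than is stated there: some
signing has largest eigenvalue at most the largest root of the matching
polynomial. Although we did not need this refinement, we show that it too
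follows from Lemma~\ref{lem:main}.

For $U\subseteq V$, let $\mu_U(x)=\sum_i(-1)^im_i(U)\,x^{|U|-2i}$, where
$m_i(U)$ counts the matchings with $i$ edges in the subgraph induced by $U$.
Sorting matchings by the partner of a vertex $v\in U$, if it has one, gives
\begin{equation}\label{eq:recurrence}
  x\,\mu_{U-v}(x)=\mu_U(x)+\sum_{u\in U,\ u\sim v}\mu_{U-v-u}(x),
\end{equation}
which is~\eqref{eq:main} with equality.

\begin{theorem}\label{thm:matching}
Let $\theta$ be the largest real root of $\mu_V$. For every $x>\theta$,
\[
  \E\,\detp(xI-A_s)\;\ge\;\mu_V(x)\;>\;0 .
\]
Consequently, some signing has $\lmax(A_s)\le\theta$.
\end{theorem}

\begin{proof}
Let $\theta'$ be the largest real number that is a root of some $\mu_U$. It
exists because $\mu_{\{v\}}(x)=x$. Every $\mu_U$ is monic, so it is positive
on $(\theta',\infty)$ and non-negative at $\theta'$.
By~\eqref{eq:recurrence}, $\mu_{U-v}(\theta')=0$ then forces
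$\mu_U(\theta')=0$. Adding vertices one at a time gives $\mu_V(\theta')=0$,
so $\theta$ exists and equals $\theta'$.

Fix $x>\theta$ and let $r(U)=Z(U)/\mu_U(x)$. We show by induction on $|U|$
that $r(U)\ge r(U-v)$ for all $v\in U$. With $W=U-v$, the inductive
hypothesis gives $Z(W-u)\le r(W)\,\mu_{W-u}(x)$ for $u\in W$. So,
by~\eqref{eq:main} and~\eqref{eq:recurrence},
\[
  Z(U)\;\ge\;r(W)\Bigl(x\,\mu_W(x)-\sum_{u\in W,\ u\sim v}\mu_{W-u}(x)\Bigr)
  =r(W)\,\mu_U(x).
\]
Hence $r(V)\ge r(\emptyset)=1$. This shows that $\min_s\lmax(A_s)<x$ for
every $x>\theta$, which proves the last assertion.
\end{proof}

\section{Conclusion}

Our proof is an ordinary first moment argument, applied to a random variable
that vanishes on the bad signings. Like other such arguments, it also counts
the good objects. If $G$ has $n$ vertices and $x>\theta$, then
$\detp(xI-A_s)\le x^n$ by the arithmetic--geometric mean inequality. So
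Theorem~\ref{thm:matching} shows that a random signing has $\lmax(A_s)<x$
with probability at least $\mu_V(x)/x^n$.

The proof does not by itself give an efficient algorithm; for those,
see~\cite{JSS,XuAlg}. It also controls only one end of the spectrum. This
limitation is necessary, as the two-sided conjecture of Bilu and Linial is
false for non-bipartite graphs~\cite{XuCounter,Beiruty}. We do not know
whether truncation gives an equally short proof of the theorem of Hall, Puder
and Sawin on lifts of higher order.

\begin{thebibliography}{99}

\bibitem{Beiruty}
J.~Beiruty. Counterexamples to the Bilu--Linial signing conjecture in every
degree $d\ge3$ and an improved upper bound. arXiv:2611.37383, 2026.

\bibitem{BL}
Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap.
\emph{Combinatorica}, 26(5):495--519, 2006.

\bibitem{Godsil}
C.~D. Godsil. Matchings and walks in graphs.
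\emph{J. Graph Theory}, 5(3):285--297, 1981.

\bibitem{GodsilGutman}
C.~D. Godsil and I.~Gutman. On the matching polynomial of a graph. In
\emph{Algebraic Methods in Graph Theory}, Colloq. Math. Soc. J\'anos Bolyai
25, pages 241--249. North-Holland, 1981.

\bibitem{GodsilMohar}
C.~D. Godsil and B.~Mohar. Walk generating functions and spectral measures of
infinite graphs. \emph{Linear Algebra Appl.}, 107:191--206, 1988.

\bibitem{HPS}
C.~Hall, D.~Puder, and W.~F. Sawin. Ramanujan coverings of graphs.
\emph{Adv. Math.}, 323:367--410, 2018.

\bibitem{HL}
O.~J. Heilmann and E.~H. Lieb. Theory of monomer-dimer systems.
\emph{Comm. Math. Phys.}, 25(3):190--232, 1972.

\bibitem{HLW}
S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their
applications. \emph{Bull. Amer. Math. Soc.}, 43(4):439--561, 2006.

\bibitem{JSS}
A.~Jadbabaie, A.~Saberi, and S.~Sra. Kadison--Singer partitions and
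Bilu--Linial graph signings in polynomial time. arXiv:2609.23855, 2026.

\bibitem{LPS}
A.~Lubotzky, R.~Phillips, and P.~Sarnak. Ramanujan graphs.
\emph{Combinatorica}, 8(3):261--277, 1988.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing families I:
Bipartite Ramanujan graphs of all degrees.
\emph{Ann. of Math.}, 182(1):307--325, 2015. arXiv:1304.4132.

\bibitem{Margulis}
G.~A. Margulis. Explicit group-theoretical constructions of combinatorial
schemes and their application to the design of expanders and concentrators.
\emph{Problems Inform. Transmission}, 24(1):39--46, 1988.

\bibitem{Morgenstern}
M.~Morgenstern. Existence and explicit constructions of $q+1$ regular
Ramanujan graphs for every prime power $q$.
\emph{J. Combin. Theory Ser. B}, 62(1):44--62, 1994.

\bibitem{Nilli}
A.~Nilli. On the second eigenvalue of a graph.
\emph{Discrete Math.}, 91(2):207--210, 1991.

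\bibitem{XuCounter}
Z.~Xu. A 3-regular counterexample to the Bilu--Linial signing conjecture.
arXiv:2609.15591, 2026.

\bibitem{XuAlg}
Z.~Xu. A deterministic polynomial-time algorithm for the Bilu--Linial signing
problem on bipartite graphs. arXiv:2610.09972, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:radius}}\label{sec:radius}

Both parts follow from the Schur test: if $h$ is a positive function on $T$
with $A_Th\le\lambda h$, then $\rho(T)\le\lambda$. Indeed, by Cauchy--Schwarz,
\[
  \|A_Tf\|_2^2
  \le\sum_p (A_Th)(p)\sum_{q\sim p}\frac{f(q)^2}{h(q)}
  \le\lambda\sum_q\frac{f(q)^2}{h(q)}\,(A_Th)(q)
  \le\lambda^2\|f\|_2^2 .
\]

For (a), let $h(p)$ be the entry of a positive Perron eigenvector of $A$ at
the last vertex of $p$. Then $A_Th=\lmax(A)\,h$.

For (b), let $h$ be $1$ at the root, and give each child of $p$ the value
$h(p)/\sqrt{\deg p-1}$. By symmetry, it suffices to consider a vertex $p$ of
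degree $c$, whose neighbors have degree $d$. If $p$ is not the root, its
parent contributes $\sqrt{d-1}\,h(p)$ to $(A_Th)(p)$, and its $c-1$ children
together contribute $\sqrt{c-1}\,h(p)$. If $p$ is the root, then
\[
  (A_Th)(p)=\frac{c}{\sqrt{c-1}}\le\sqrt{c-1}+1\le\sqrt{c-1}+\sqrt{d-1}.
\]
The same computation with $c=d$ covers all $d$-regular graphs. \qed

\end{document}
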